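\documentclass[aip,amsmath,amssymb,reprint]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}

\begin{document}

\title{`Maser-on-a-Dial': theory of a widely tunable pentacene maser at room temperature and zero static magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Room-temperature masers that need no magnet have become portable, but they work only within a few megahertz of a frequency fixed by the gain molecule. We show theoretically that one radio-frequency tone lifts this restriction for pentacene. For every target frequency above 1423 MHz we give a drive that places a gain line there with no first-order hyperfine shift, and we bound the masing threshold without expanding in the drive strength. Under ideal conditions the threshold is less than 4.6 times that of the undriven maser across an 80 MHz band, and less than 18 times that value at every higher frequency. Imperfect preparation and additional broadening enter through explicit factors. The widest measured zero-field tuning range we know of is 4.28 MHz. The bounds are proved within a stated spin model and have not been tested experimentally.
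\end{abstract}

\maketitle

A maser that runs without a magnet has its frequency chosen for it by chemistry. In pentacene-doped \textit{para}-terphenyl (PcPTP)\cite{Oxborrow}, this is the 1449.5 MHz splitting between the triplet sublevels $X$ and $Z$. Ng \textit{et al.}\cite{Ng} fitted such a maser and its 30 mJ pump laser into a shoebox, and moved the output by about 1.5 MHz by detuning the cavity. Later work has raised the peak power to 2.34 mW\cite{Long}, lowered the threshold to 0.9 mJ\cite{Huang}, and added a second fixed frequency near 107 MHz\cite{Wu}. Tunability has changed little: Long \textit{et al.}\cite{Long} measured ranges of 3.15 MHz for PcPTP, pumped at four times its threshold energy, and 4.28 MHz for diazapentacene. A static field moves the line much further\cite{Wang}, but only upward. It also turns the hyperfine broadening, which is of second order at zero field\cite{Kohler}, into a first-order effect.

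Periodic driving is an established way to shift a resonance\cite{Autler,Shirley}. Masing on drive-induced sidebands has been observed for xenon nuclei in a bias field\cite{Jiang}, and gain from driven states has been observed in a double quantum dot\cite{Stehlik}. Driving can also make a transition insensitive to noise\cite{Sweet}. Closest to our arrangement, Miao \textit{et al.}\cite{Miao} protected a silicon carbide qubit by driving the two upper sublevels of a zero-field triplet. These results leave open how far the line of a hyperfine-broadened gain medium can be moved before it becomes too weak or too wide to mase.

Here, we give a tuning rule for a single radio-frequency (RF) tone along which the strength and the width of the line both stay under control, however large the upward shift. The tuning range is therefore unbounded in the model, at a bounded cost in threshold. The tuning rule and these uniform bounds are our contribution. All numbers below come from closed formulas or from the cited literature.

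The proposed device is a pulsed PcPTP maser with an added coil, whose field lies along the molecular $z$ axis. The microwave field lies along $y$ and couples $X$ to $Z$. We measure frequencies in units of the $X$--$Y$ splitting, taken as 107 MHz, so that the unit of magnetic field is 3.82 mT. A field along $z$ leaves $Z$ untouched, and in the basis $(X,Y)$ the Hamiltonian is
\begin{equation}
H(t)=\tfrac12\sigma_z+(h+2v\cos\Omega t)\,\sigma_x .
\label{eq:H}
\end{equation}
Here $2v$ is the RF amplitude. The longitudinal hyperfine field $h$ is conserved, and is distributed over the molecules with an arbitrary probability law $P$. We make no rotating-wave approximation for the RF field.

A line ``at $\nu$'' will mean one at $(1396+107\nu)$ MHz. Without the drive, the maser line of a molecule is at $x(h)=(1/4+h^2)^{1/2}$. With the drive, a Floquet state $e^{-i\varepsilon t}\sum_n\psi_ne^{in\Omega t}$ has transitions to $Z$ at $\nu=\varepsilon-n\Omega$, with strengths $|\langle X|\psi_n\rangle|^2$. The optical pump populates $X$, $Y$ and $Z$ in the ratio $0.76:0.16:0.08$\cite{Sloop}. Since both $X$ and $Y$ exceed $Z$, all of these transitions are emissive however the drive is switched on.

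We describe the onset of masing by the usual linearized Maxwell--Bloch equations, keeping only secular terms in the weak coupling to the cavity. All broadening other than that due to $h$ is taken to be Lorentzian, with half-width $\gamma$ without the drive and $\gamma'$ with it. A cavity field proportional to $e^{\lambda t}$ then obeys
\begin{equation}
\lambda+\kappa+i\omega_c=g^2\sum_j\frac{N_jw_j}{\lambda+\gamma'+i\nu_j},
\label{eq:char}
\end{equation}
where $\omega_c$ and $\kappa$ are the cavity frequency and damping, $g$ is the single-spin coupling, and line $j$ has inversion $N_j$ and strength $w_j$. Write $\ell_\gamma(\omega)=\gamma/(\gamma^2+\omega^2)$. Some cavity tuning gives a growing solution if and only if, for some $\omega$,
\begin{equation}
g^2\sum_jN_jw_j\,\ell_{\gamma'}(\omega-\nu_j)>\kappa .
\label{eq:thr}
\end{equation}
Indeed, put $\lambda=\lambda_r-i\omega$. If (\ref{eq:thr}) holds, the real part of (\ref{eq:char}) has a root $\lambda_r>0$, and the imaginary part fixes $\omega_c$. The converse holds because widening a Lorentzian convolves it with a probability density, which cannot raise the maximum of the sum.

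Our figure of merit is the ratio $K$ of the threshold inversion with the drive to that of the optimally tuned, undriven $X$--$Z$ line, at equal $g^2/\kappa$. Two efficiencies enter it. The first, $\eta$, is the fraction of the inversion delivered to the chosen Floquet state. The second concerns the molecules with $|h|\le0.1$ (10.7 MHz), which we call the core:
\begin{equation}
\chi=\frac{\max_\omega\int_{\rm core}\ell_\gamma(\omega-x(h))\,dP}
{\max_\omega\int\ell_\gamma(\omega-x(h))\,dP}.
\end{equation}
The core occupies the lowest 1.06 MHz of the asymmetric undriven line, and $\chi$ is the share of the peak gain that it can supply alone.

To move the line from $1/2$ to $1/2+\delta$, we choose
\begin{equation}
(\Omega,q)=
\begin{cases}
(\delta+\tfrac34,\ \tfrac14), & \delta>0,\\[2pt]
(\delta+\tfrac54,\ \tfrac12+\delta), & -\tfrac14\le\delta<0,
\end{cases}
\label{eq:rule}
\end{equation}
and set the amplitude so that the quasienergies at $h=0$ are $\pm q$. We abbreviate
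\begin{gather}
p=\tfrac12+q,\quad u=\tfrac12-q,\quad \mu=\frac{u}{2p},\quad
\tau=\frac{\Omega-p}{\Omega+p},\nonumber\\
v_m^2=\mu(\Omega^2-p^2),\quad s=\frac1{2q}+\frac1\Omega,\quad
\alpha=\frac{0.019}{\frac14+|\delta|},\nonumber\\
w_+=\Big[\frac\tau\mu+\frac{20}{19}(1+\tau^2)\Big]^{-1},\quad
w_-=\frac1{1+5.7u}.
\label{eq:defs}
\end{gather}
On both branches $\Omega>p\ge3/4$, $u\le p/3$, $\mu\le1/6$ and $\Omega-2q=1/4+|\delta|$. With $\pm$ denoting the sign of $\delta$, define
\begin{align}
W&=0.958\,(w_\pm-\alpha),\label{eq:W}\\
U&=\frac{[1-w_+(1-\tau)^2]^2}{2q}+\frac1{(2\Omega+2q)^3}+s\alpha+\frac{0.044}{\Omega},\nonumber\\
L&=1.02\max\{1.04/\Omega,\ \min(2.08,U)\}.\label{eq:L}
\end{align}

Our main result is the following. \textit{For every nonzero $\delta\ge-1/4$ there is an amplitude $v\le v_m$, continuous in $\delta$, for which each core molecule has a line at $\nu(h)=\nu(-h)$, with $\nu(0)=1/2+\delta$ and strength at least $W$. For $h$ and $h'$ in the core,}
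\begin{equation}
|\nu(h)-\nu(h')|\le L\,|x(h)-x(h')| .
\label{eq:lip}
\end{equation}
\textit{For every hyperfine distribution and all linewidths,}
\begin{equation}
K\le\frac{\max(L,\gamma'/\gamma)}{\eta\chi W}.
\label{eq:K}
\end{equation}
\textit{In particular, $\eta\chi K<18$ for all such $\delta$ whenever $\gamma'\le2\gamma$.}

Table~\ref{tab} evaluates these bounds. We derive them by constructing the Floquet state at $h=0$, following it to finite $h$, and then summing over the molecules.

\begin{table*}
\caption{\label{tab}Drive settings and bounds from Eqs.~(\ref{eq:rule})--(\ref{eq:K}). The RF amplitude, the broadening factor $L$ and the threshold ratios are upper bounds. The line strength $W$ is a lower bound.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\delta$ & Maser line (MHz) & RF (MHz) & Amplitude (mT) & $W$ & $L$ & $\eta\chi K$, $\gamma'=\gamma$ & $\eta\chi K$, $\gamma'=2\gamma$\\
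\hline
$-1/4$ & 1422.8 & 107.0 & 2.1 & 0.358 & 1.061 & 3.0 & 5.6\\
$-1/8$ & 1436.1 & 120.4 & 1.5 & 0.510 & 0.943 & 2.0 & 4.0\\
$1/8$ & 1462.9 & 93.6 & 1.5 & 0.581 & 1.213 & 2.1 & 3.5\\
$1/4$ & 1476.3 & 107.0 & 2.1 & 0.459 & 1.061 & 2.4 & 4.4\\
$1/2$ & 1503.0 & 133.8 & 3.2 & 0.341 & 1.404 & 4.2 & 5.9\\
$1$ & 1556.5 & 187.3 & 5.0 & 0.250 & 1.736 & 7.0 & 8.0\\
$3$ & 1770.5 & 401.3 & 11.5 & 0.167 & 1.987 & 12 & 12\\
\end{tabular}
\end{ruledtabular}
\end{table*}

The Floquet matrix\cite{Shirley} of (\ref{eq:H}) consists of two chains. Chain $A$ contains $X$ at even $n$ and $Y$ at odd $n$, and chain $B$ contains the remaining states. Thus
\begin{equation}
M(h)=\begin{pmatrix}A&h\\h&B\end{pmatrix},
\end{equation}
where $A$ and $B$ are tridiagonal, with off-diagonal entries $v$ and diagonal entries $n\Omega+(-1)^n/2$ and $n\Omega-(-1)^n/2$ respectively. The maps $(Sc)_n=c_{n-1}$ and $(Jc)_n=(-1)^nc_{-n}$ satisfy
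\begin{equation}
BS=S(A+\Omega),\qquad BJ=-JA,
\label{eq:sym}
\end{equation}
and the same relations with $A$ and $B$ exchanged.

We solve $Ac=qc$ by continued fractions\cite{Autler}. For $n\ge0$ put $c_n=(-1)^na_n$ and $c_{-n}=a'_n$, and let $r_n=a_n/a_{n-1}$ and $r'_n=a'_n/a'_{n-1}$. The rows with $n\ne0$ become
\begin{equation}
r_n=\frac{v}{d_n-vr_{n+1}},\qquad r'_n=\frac{v}{d'_n-vr'_{n+1}},
\label{eq:cf}
\end{equation}
where $(d_n,d'_n)$ is $(n\Omega-p,\,n\Omega+p)$ for odd $n$ and $(n\Omega+u,\,n\Omega-u)$ for even $n$. The row $n=0$ requires
\begin{equation}
F(v)\equiv v(r_1-r'_1)=u.
\label{eq:F}
\end{equation}
For $n\ge2$ both $d_n$ and $d'_n$ are at least $2\Omega-u$. Moreover,
\[
(2\Omega-u)^2\ge(4-u^2/p^2)(\Omega^2-p^2)\ge\tfrac{35}{9}(\Omega^2-p^2),
\]
because the first two expressions differ by $(2p-u\Omega/p)^2$. Hence $v^2/d_n^2\le9\mu/35$ for $v\le v_m$. Set $\rho^2=0.3\mu\le1/20$. If $0\le r_{n+1}\le\rho$, then $vr_{n+1}<0.05d_n$, and so
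\begin{equation}
0<r_n\le\frac{v}{0.95\,d_n}\le\rho\qquad(n\ge2).
\label{eq:rho}
\end{equation}
The truncated fractions increase with their depth, so they converge and obey (\ref{eq:rho}). The same holds for $r'_n$.

To solve (\ref{eq:F}), expand $r_1$ as a sum over nearest-neighbor walks on the positive integers that start and end at 1\cite{Flajolet}. Each visit to a site $n$ contributes a factor $v/d_n$, and $r'_1$ is the same sum with $d'_n$. After the initial visit, the visits fall into consecutive pairs consisting of an even site $n$ and an odd site $m=n\pm1$. For each pair,
\[
d'_md'_n-d_md_n=2\Omega(pn-um)>0 .
\]
Each term of $r'_1$ is therefore at most $d_1/d'_1=\tau$ times the corresponding term of $r_1$, and
\begin{equation}
r'_1\le\tau r_1 .
\label{eq:ratio}
\end{equation}
It follows that $F$ is a power series in $v^2$ with positive coefficients, and that it diverges if $r_1$ does. Its first term is $uv^2/v_m^2$. So (\ref{eq:F}) has exactly one root in the interval of convergence, and this root is at most $v_m$. It is continuous in $\delta$ because $F$ is continuous in its parameters and strictly increasing in $v$. We fix $v$ at this root and normalize $c$.

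The line strengths follow from the differences $e_n=v(r'_n-r_n)$. Equation (\ref{eq:cf}) gives
\[
e_n=r_nr'_n\,(d_n-d'_n+e_{n+1}),
\]
where $d_n-d'_n$ is $2u$ for even $n$ and $-2p$ for odd $n$. Since $2p\rho^2<2u$ and $2u\rho^2<2p$, downward induction on the truncated fractions gives $0\le e_n\le2u\rho^2$ for even $n$ and $-2p\rho^2\le e_n\le0$ for odd $n\ge3$. At $n=1$ we have $e_1=-u$, so
\begin{equation}
\mu\le r_1r'_1=\frac{u}{2p-e_2}\le\frac{60}{59}\,\mu .
\label{eq:prod}
\end{equation}
Summing the geometric tails allowed by (\ref{eq:rho}) gives
\begin{equation}
c_0^{-2}\le1+\tfrac{20}{19}\,(r_1^2+r_1'^2).
\label{eq:norm}
\end{equation}
Equations (\ref{eq:ratio}) and (\ref{eq:prod}) imply $r_1^2\ge\mu/\tau$, and hence $c_1^2=r_1^2c_0^2\ge w_+$ on both branches.

For $\delta<0$ we also need $c_0$. On this branch $d_1=1/4$, $d_2\ge9/4$, $\tau\le1/7$ and $v^2\le7/96$, so that $vr_2<0.0342$. Multiplying (\ref{eq:F}) by $r_1/v$ gives $r_1^2=r_1r'_1+u/(d_1-vr_2)$. With $\mu\le2u/3$,
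\[
r_1^2+r_1'^2\le\frac87\cdot\frac{60}{59}\cdot\frac{2u}3+\frac{u}{0.2158}<5.41u,
\]
and (\ref{eq:norm}) yields $c_0^2\ge w_-$.

The response to the hyperfine field is governed by the rest of the spectrum. By (\ref{eq:sym}), the vectors $S^kc$ and $S^kJc$ have eigenvalues $q+k\Omega$ and $-q+k\Omega$. They are the replicas of two distinct Floquet states, since $0<2q<\Omega$, and so they form a complete orthonormal set. Chain $B$ contains $S^kc$ for odd $k$ and $S^kJc$ for even $k$. Its eigenvalues nearest to $q$ lie $2q$ below and $\Omega$ above. The nearest other eigenvalue of $A$ is $1/4+|\delta|$ away. The purpose of rule (\ref{eq:rule}) is to keep these gaps open.

Let $G_0=(q-B)^{-1}$, and expand $\langle c,G_0c\rangle$ in the eigenvectors of $B$. The contributions of $S^kc$ and $S^{-k}c$ cancel, because they have equal overlaps with $c$ and opposite denominators. Those of $S^kJc$ with $k\ge2$ are negative. Those with $k\le-2$ have denominators $\omega\ge2\Omega+2q$, for which $1/\omega\le\omega^2/(2\Omega+2q)^3$. Their sum is at most $(2\Omega+2q)^{-3}$, since $\|(q-B)c\|=\|(A-B)c\|=1$. The remaining overlap is
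\[
\langle Jc,c\rangle=c_0^2+2\sum_{n\ge1}a_na'_n=1-\sum_{n\ge1}(a_n-a'_n)^2,
\]
which lies between 0 and $1-w_+(1-\tau)^2$. Therefore
\begin{equation}
\langle c,G_0c\rangle\le\frac{[1-w_+(1-\tau)^2]^2}{2q}+\frac1{(2\Omega+2q)^3}.
\label{eq:second}
\end{equation}

We now let $0<|h|\le0.1$. No eigenvalue of $M$ moves by more than 0.1, and the gaps around $q$ are at least $1/4$. The eigenvalue $\varepsilon(h)=q+\Delta$ thus stays simple and analytic. It is even in $h$, because reversing the sign of chain $B$ turns $M(h)$ into $M(-h)$. Let $(\phi_A,\phi_B)$ be its real normalized eigenvector and let $G=(\varepsilon-B)^{-1}$. The eigenvalue equation and the Hellmann--Feynman theorem give
\begin{gather}
\phi_B=hG\phi_A,\qquad (A+h^2G-\varepsilon)\phi_A=0,\label{eq:fesh}\\
\frac{d\varepsilon}{d(h^2)}=\langle\phi_A,G\phi_A\rangle .\label{eq:slope}
\end{gather}
From $|\Delta|\le0.1$ we have $-1/0.65\le G\le1/0.4$. Integrating (\ref{eq:slope}) improves the first bound to $-0.0154\le\Delta\le0.025$. Consequently the spectrum of $G$ lies in the interval
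\begin{equation}
I=\Big[-\frac{1.04}{\Omega},\ \frac{1.04}{2q}\Big],
\label{eq:I}
\end{equation}
and, by (\ref{eq:slope}) again, so does $\Delta/h^2$. In particular $\|G\|\le2.08$ and $\|\phi_A\|^2\ge(1+0.208^2)^{-1}>0.958$.

Let $\theta$ be the angle between $\phi_A$ and $c$, and let $\bar G$ be the midpoint of $I$. Both $\|h^2(G-\bar G)\|$ and $|\Delta-h^2\bar G|$ are at most $\beta=0.0052s<0.0174$. We rewrite (\ref{eq:fesh}) as $(A-\varepsilon+h^2\bar G)\phi_A=-h^2(G-\bar G)\phi_A$ and project it onto the complement of $c$. This gives
\[
\sin\theta\le\frac{\beta}{\frac14+|\delta|-\beta}\le\alpha .
\]
The projectors onto $\phi_A$ and $c$ differ by an operator whose nonzero eigenvalues are $\pm\sin\theta$. Hence, for every $n$,
\begin{equation}
\phi_{A,n}^2\ge0.958\,(c_n^2-\alpha).
\label{eq:weight}
\end{equation}
For the same reason, the normalized expectation values of $G_0$ in $\phi_A$ and in $c$ differ by at most $s\alpha$, since the spectrum of $G_0$ lies in an interval of length $s$. Also $G-G_0=-\Delta GG_0$, where $0\le GG_0\le4.16$ and $-\Delta\le0.0104/\Omega$, so that $G\le G_0+0.044/\Omega$. Combining these facts with (\ref{eq:second}) and (\ref{eq:I}), we obtain
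\begin{equation}
-\frac{1.04}\Omega\le\frac{d\varepsilon}{d(h^2)}\le\min(2.08,U).
\label{eq:slopes}
\end{equation}

The maser line can now be identified. For $\delta<0$ it is the $n=0$ line of this state, at $\nu=\varepsilon(h)$, with strength $\phi_{A,0}^2$. For $\delta>0$ we use the other Floquet state $(-J\phi_B,J\phi_A)$, whose quasienergy is $-\varepsilon$. Its $n=-1$ line is at $\nu=\Omega-\varepsilon(h)$, with strength $\phi_{A,1}^2$. In both cases $\nu(0)=1/2+\delta$, and the strength is at least $W$ by (\ref{eq:weight}). Since $dx/d(h^2)\ge1/1.02$ in the core, (\ref{eq:slopes}) proves (\ref{eq:lip}).

To obtain the threshold, take any $\Lambda\ge\max(L,\gamma'/\gamma)$ and put $\gamma''=\gamma'/\Lambda\le\gamma$. The function $\int_{\rm core}\ell_{\gamma''}(\omega-x(h))\,dP$ increases as $\omega$ approaches the interval $x([0,0.1])$ from outside. It therefore attains its maximum at $\omega=x(h_*)$ for some $h_*$ in the core. By (\ref{eq:lip}),
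\[
\ell_{\gamma'}\big(\nu(h_*)-\nu(h)\big)\ge\Lambda^{-1}\ell_{\gamma''}\big(x(h_*)-x(h)\big).
\]
We integrate this over the core, and recall that widening $\gamma''$ to $\gamma$ cannot raise the maximum. All other lines and molecules add nonnegative gain. For a pumped inversion $N$, the left side of (\ref{eq:thr}) at $\omega=\nu(h_*)$ is thus at least
\[
\frac{\eta\chi W}{\Lambda}\;g^2N\max_\omega\int\ell_\gamma(\omega-x(h))\,dP .
\]
The factor following the fraction bounds the peak gain of the undriven line from above. This proves (\ref{eq:K}).

For the uniform bound, note that $L\le2.1216$. When $\delta>0$,
\[
\alpha=\frac{0.076(1-\tau)}{1+5\tau},\qquad
w_+\ge\frac{19}{154}+6\Big(\frac{19}{154}\Big)^2(1-\tau).
\]
Since $6(19/154)^2>0.076$, we have $w_+-\alpha\ge19/154$ and $W>0.118$. When $\delta<0$, $w_->0.41$ and $\alpha\le0.076$ give a larger value. Taking $\Lambda=2.1216$ therefore yields $\eta\chi K<18$, which completes the proof. With this common $\Lambda$, $h_*$ does not depend on $\delta$. The oscillation frequency $\nu(h_*)$, which includes a small hyperfine shift from $\nu(0)$, then varies continuously with $\delta$.

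The bound is considerably better near the natural frequency. Each quantity in (\ref{eq:defs}) is monotonic in $\delta$ on either branch. We divide $[-1/4,1/2]$ at $-1/8$, $0$, $1/8$ and $1/4$, and give every factor in (\ref{eq:W}) and (\ref{eq:L}) its least favorable endpoint value on each piece. The worst piece is the last, where $L<1.485$ and $W>0.329$. Over the whole band from 1423 to 1503 MHz,
\begin{equation}
\eta\chi K<
\begin{cases}
4.6, & \gamma'\le\gamma,\\
6.1, & \gamma'\le2\gamma .
\end{cases}
\label{eq:band}
\end{equation}
If the microwave field is instead directed along $x$, it couples $Y$ to $Z$. Exchanging the roles of the two Floquet states then gives lines at $-\nu(h)$ with the same $W$ and $L$, which cover frequencies below 1369 MHz. Our bounds do not cover the interval from 1369 to 1423 MHz.

A more elaborate waveform would save little RF power. For any periodic field $b(t)$ along $z$, at $h=0$, we have $i\dot\psi_X=\psi_X/2+b\psi_Y$. Take the Fourier component of this equation belonging to a line with offset $\delta$ and strength $w$. The time average of $|\psi_Y|^2$ is at most $1-w$, so the Cauchy--Schwarz inequality gives
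\[
\langle b^2\rangle\ge\delta^2\frac{w}{1-w}.
\]
For $\delta>0$ our drive has $w\ge w_+$ and $\langle b^2\rangle=2v^2\le\delta^2/(3\tau)$. It exceeds this minimum by a factor of at most $2+20\tau/57+1/(57\tau)$, which is below 2.4 for all $\delta\ge1/8$.

The remaining considerations are practical estimates and are not part of the proof. After each laser pulse, $\delta$ would be swept from zero to its target along (\ref{eq:rule}). At the start of this path $v=0$, and the chosen Floquet state is the pumped upper sublevel. Along the path, the quasienergy gaps of every core molecule exceed $0.2$, or 21 MHz. Adiabatic following\cite{Breuer} should therefore give $\eta$ close to one in a few hundred nanoseconds for the band in (\ref{eq:band}). This is well within the tens of microseconds for which the inversion lasts\cite{Huang}.

To gauge $\chi$, take as an illustration a Gaussian hyperfine field of 12 MHz rms and $\gamma=0.3$ MHz. Near the peak of the undriven line, 0.15 MHz above $x(0)$, the core contributes more than $1.0$ MHz$^{-1}$ to the line profile. The other molecules contribute less than $0.13$ MHz$^{-1}$, so $\chi\approx0.9$. At 1423 MHz the same profile is at most $\gamma/(26.7\ \mathrm{MHz})^2$. Reaching that frequency by cavity detuning alone would multiply the threshold by more than 2000, compared with about 3 using the drive.

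With $\eta\chi=0.8$ and $\gamma'=2\gamma$, Eq.~(\ref{eq:band}) gives $K<7.7$. The threshold measured for 0.01\% PcPTP at a loaded quality factor near 6000 is 2.5 mJ\cite{Long}. About 19 mJ would then cover the 80 MHz band, which the laser of the shoebox device can supply. This assumes that the inversion is proportional to the pump energy, whereas partial saturation of the output has been reported\cite{Long}. It also assumes that the cavity can follow the line and accommodate the coil without loss of $g^2/\kappa$. A tuned coil with a quality factor of 100 and an effective volume of 2 cm$^3$ needs about 30 W to produce 2.4 mT at 107 MHz, or 0.3 mJ in a 10 $\mu$s shot.

Three effects lie outside Eq.~(\ref{eq:H}). First, the RF amplitude varies across the crystal. The three central harmonics give $\partial\varepsilon/\partial\ln v\approx-2uc_0^2$, so a spread of 0.3\% adds roughly 0.15 MHz or less to $\gamma'$ at any offset. Second, PcPTP has two molecular orientations, $60^\circ$ apart\cite{Wang}. A coil along the bisector of their $z$ axes drives both equally, but has a transverse component whose effect is small only while $\Omega$ and $v$ are well below the microwave frequency. This and the growing amplitude will limit the range of a real device. Third, the hyperfine field has transverse components. Treated as static fields, they shift no nondegenerate level at first order for any coil direction, because time reversal combined with $t\to\pi/\Omega-t$ reverses the hyperfine field and preserves the drive.

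In conclusion, a single RF tone can place the gain line of a zero-field pentacene maser at any frequency above 1423 MHz, at a threshold cost that is provably bounded within the model. Under ideal conditions, an inversion 4.6 times the ordinary threshold suffices for a band of 80 MHz, more than eighteen times the widest range measured in Ref.~\onlinecite{Long}. We claim no increase in peak power, and the prediction awaits an experiment. Because the gain line itself moves, the method applies to amplifiers and sensors as well as oscillators, and would let one crystal serve frequencies that now require a magnet or a different molecule.

\section*{Author Declarations}
\subsection*{Conflict of Interest}
No competing interests are declared.

\subsection*{Data Availability Statement}
This work involved no experiments or simulations and produced no data.

\begin{thebibliography}{99}
\bibitem{Oxborrow} M. Oxborrow, J. D. Breeze, and N. M. Alford, ``Room-temperature solid-state maser,'' Nature \textbf{488}, 353 (2012).
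\bibitem{Ng} W. Ng, Y. Wen, M. Attwood, D. C. Jones, M. Oxborrow, N. McN. Alford, and D. M. Arroo, ``\,`Maser-in-a-Shoebox': a portable plug-and-play maser device at room-temperature and zero magnetic-field,'' arXiv:2310.09269 (2023).
\bibitem{Long} S. Long, M. Attwood, J. Chan, P. Choubey, H. Torun, and J. Sathian, ``L-band milliwatt room-temperature solid-state maser,'' arXiv:2511.09056 (2025).
\bibitem{Huang} Z. Huang, A. Cowley-Semple, I. Nevjestic, Y. Yu, M. Oxborrow, S. L. Bayliss, S. K. Mann, and M. Attwood, ``Host-guest crystal engineering tailors the room temperature spin dynamics in molecular quantum devices,'' arXiv:2607.16466 (2026).
\bibitem{Wu} H. Wu, Z. Wang, Y. Han, \textit{et al.}, ``On-chip radio frequency maser,'' arXiv:2607.21002 (2026).
\bibitem{Wang} K. Wang, H. Wu, B. Zhang, X. Yao, J. Zhang, M. Oxborrow, and Q. Zhao, ``Tailoring coherent microwave emission from a solid-state hybrid system for room-temperature microwave quantum electronics,'' Adv. Sci. \textbf{11}, 2401904 (2024).
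\bibitem{Kohler} J. K\"ohler, ``Magnetic resonance of a single molecular spin,'' Phys. Rep. \textbf{310}, 261 (1999).
\bibitem{Autler} S. H. Autler and C. H. Townes, ``Stark effect in rapidly varying fields,'' Phys. Rev. \textbf{100}, 703 (1955).
\bibitem{Shirley} J. H. Shirley, ``Solution of the Schr\"odinger equation with a Hamiltonian periodic in time,'' Phys. Rev. \textbf{138}, B979 (1965).
\bibitem{Jiang} M. Jiang, H. Su, Z. Wu, X. Peng, and D. Budker, ``Floquet maser,'' Sci. Adv. \textbf{7}, eabe0719 (2021).
\bibitem{Stehlik} J. Stehlik, Y.-Y. Liu, C. Eichler, \textit{et al.}, ``Double quantum dot Floquet gain medium,'' Phys. Rev. X \textbf{6}, 041027 (2016).
\bibitem{Sweet} Z. Huang, P. S. Mundada, A. Gyenis, D. I. Schuster, A. A. Houck, and J. Koch, ``Engineering dynamical sweet spots to protect qubits from $1/f$ noise,'' Phys. Rev. Appl. \textbf{15}, 034065 (2021).
\bibitem{Miao} K. C. Miao, J. P. Blanton, C. P. Anderson, \textit{et al.}, ``Universal coherence protection in a solid-state spin qubit,'' Science \textbf{369}, 1493 (2020).
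\bibitem{Sloop} D. J. Sloop, H. Yu, T. Lin, and S. I. Weissman, ``Electron spin echoes of a photoexcited triplet: Pentacene in $p$-terphenyl crystals,'' J. Chem. Phys. \textbf{75}, 3746 (1981).
\bibitem{Flajolet} P. Flajolet, ``Combinatorial aspects of continued fractions,'' Discrete Math. \textbf{32}, 125 (1980).
\bibitem{Breuer} H. P. Breuer and M. Holthaus, ``Quantum phases and Landau-Zener transitions in oscillating fields,'' Phys. Lett. A \textbf{140}, 507 (1989).
\end{thebibliography}

\end{document}
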